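\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Theorem}
\renewcommand{\thefact}{\Alph{fact}}

\def\H{\mathbb H}
\def\dist{\mathrm{dist}}
\def\co{\colon\thinspace}

\begin{document}

\title{Short boundary geodesics \\ in knot complements, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kent proved that a knot in a compact orientable $3$--manifold with hyperbolic
boundary may be homotoped so that its complement is hyperbolic with totally
geodesic boundary and a prescribed simple closed curve in the boundary is
arbitrarily short. We give a brief proof, with an explicit bound, in which the
deformation theory of Kleinian groups is replaced by two area estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected orientable $3$--manifold whose boundary is nonempty
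and contains no spheres or tori. When the complement of a knot $K$ in $M$ carries a
complete finite volume hyperbolic metric with totally geodesic boundary, the surface
$\partial M$ acquires a hyperbolic structure, which by Mostow--Prasad rigidity
depends only on $K$.

Fujii and Soma \cite{fujii} showed that totally geodesic boundaries are dense in
moduli space if the $3$--manifold is allowed to vary freely. Kent \cite{kent} asked
whether the knot complements in a single $M$ already give a dense set of structures,
and proved the following

\begin{thm}[Kent]\label{main}
Fix an essential simple closed curve $C\subset\partial M$ and a number
$\varepsilon>0$. Any knot in $M$ is homotopic to a knot $K$ such that $M-K$ has a
complete finite volume hyperbolic metric with totally geodesic boundary, and the
geodesic homotopic to $C$ in that boundary has length less than $\varepsilon$.
\end{thm}

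The argument in \cite{kent} reglues a knot complement along a surface by high powers
of a Brunnian mapping class, which is shown to be pseudo-Anosov using theorems of Kra
and Whitehead. The geometry of the reglued manifolds is then controlled by Thurston's
Bounded Image Theorem, a quasiconformal comparison of quasi-Fuchsian groups, and
Brock's theorem on iteration in a Bers slice \cite{brock}. Kent and Purcell extend
that argument to tangles and pants decompositions \cite[Lemma 4.1]{kp}. Kent and
Souto obtain a related statement for exteriors of graphs by iterating a pseudo-Anosov
map and passing to geometric limits \cite[Section 3]{ks}.

The proof given here involves no mapping classes, no deformations and no limits. We
surround $C$ with $n$ nested annuli, drag the knot through each of them twice, and
tangle it in the regions between them. Let $\ell$ be the length of $C$ in the
resulting complement. Each twice punctured annulus has area $4\pi$ when pleated, and
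so yields an essential arc from $\partial M$ to itself whose length is at most
$2\operatorname{arcsinh}(2\pi/\ell)$. A Mayer--Vietoris argument shows that these $n$
arcs are distinct. But distinct arcs cast disjoint shadows on $\partial M$, whose area
is fixed, and so they cannot all be short. The outcome is the inequality
\begin{equation}\label{bound}
\ell\ \leq\ \frac{2\pi}{\sinh\left(\frac14\log\left(1+2n/|\chi(\partial M)|\right)\right)},
\end{equation}
whose right side is of order $n^{-1/4}$.

As in \cite{kent}, we use Myers' theorems on excellent $1$--manifolds and Thurston's
Uniformization Theorem to know that the complement is hyperbolic. These say nothing
about the length of $C$, and the length estimate is proved in full below. Its
ingredients have precedents. The shadows are those of Basmajian's identity
\cite{basmajian}, and pleated surfaces are Thurston's \cite{notes}. Hass, Wang and
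Zhou \cite{hwz} play the area of an essential surface against the length of its
boundary in manifolds with totally geodesic boundary, and Masters \cite{masters}
counts surfaces by pleating them. Myers \cite{seifert} stacks excellent tangles to
force large volume. What is added here is that stacking them around $C$ forces $C$ to
be short.

\section{Notation and machinery}

\subsection{Topology}

The \textit{exterior} of a properly embedded $1$--manifold is the complement of an
open regular neighborhood of it. A compact connected orientable $3$--manifold with
nonempty boundary is \textit{excellent} if it is irreducible, is not a ball, has
incompressible boundary, and each of its properly embedded incompressible annuli and
tori is boundary parallel. We quote three theorems.

\begin{fact}[Myers {\cite[Theorem 1.1]{myers}}]\label{tangle}
Let $W$ be a compact connected orientable $3$--manifold with no spheres in its
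boundary. Every nonempty compact properly embedded $1$--manifold in $W$ is homotopic,
relative to its boundary, to one with excellent exterior.
\end{fact}

\begin{fact}[Myers {\cite[Lemma 2.1]{myers}}]\label{glue}
Let $Y$ be the result of cutting a compact connected orientable $3$--manifold $N$
along a compact properly embedded two-sided surface $F$, each component of which has
negative Euler characteristic. Suppose that every component of $Y$ is excellent, and
that the two copies of $F$ in $\partial Y$ and the closure of their complement in
$\partial Y$ are incompressible in $Y$. Then $N$ is excellent.
\end{fact}

\begin{fact}[Thurston \cite{bulletin}, see \cite{morgan}]\label{uniform}
If $N$ is excellent and has a boundary component of genus at least two, then the
complement of the tori in $\partial N$ has a complete finite volume hyperbolic metric
with totally geodesic boundary, in which the deleted tori are cusps.
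\end{fact}

\subsection{Shadows}

Let $X$ be a complete hyperbolic $3$--manifold with nonempty compact totally geodesic
boundary. Its universal cover $\widetilde X$ is a closed convex subset of $\H^3$
bounded by disjoint planes, which we call \textit{boundary planes}. Distinct boundary
planes are a positive distance apart, since $\partial X$ is compact. The next lemma
is the easy half of Basmajian's identity \cite{basmajian}.

\begin{lem}\label{shadow}
Let $(P_1,Q_1),\ldots,(P_n,Q_n)$ be ordered pairs of distinct boundary planes, no two
of the pairs lying in the same $\pi_1(X)$--orbit. If $\dist(P_i,Q_i)\leq d$ for all
$i$, then
\[
e^{2d}\ \geq\ 1+2n/|\chi(\partial X)|.
\]
\end{lem}

\begin{proof}
For distinct boundary planes $P$ and $Q$ at distance $t$, let $D(P,Q)$ be the
orthogonal projection of $Q$ to $P$. This is an open disk of radius
$\log\coth(t/2)$, and its area is $4\pi/(e^{2t}-1)$.

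The inward normal ray at a point of $D(P,Q)$ leaves the convex set $\widetilde X$
through $Q$. The point therefore determines both $P$ and $Q$, and so different
ordered pairs have disjoint disks. Deck transformations permute the disks, and a
nontrivial one preserves none of them, since it would fix the center. Hence the disks
$D(P_i,Q_i)$ project to $n$ disjoint embedded disks in $\partial X$, and
\[
\frac{4\pi n}{e^{2d}-1}\ \leq\ \mathrm{area}(\partial X)\ =\ 2\pi|\chi(\partial X)|.
\qedhere
\]
\end{proof}

\subsection{Pleated surfaces}

Let $S$ be a compact annulus with two interior points removed, and let $\widetilde S$
be its universal cover.

\begin{lem}\label{pleat}
Suppose that $\pi_1(S)$ is identified with a discrete subgroup of
$\mathrm{Isom}^+(\H^3)$ in which the loops about the punctures are parabolic and both
components of $\partial S$ are loxodromic of translation length $\ell$. Define $d$ by
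$\ell\sinh(d/2)=2\pi$. Then there are two distinct components of
$\partial\widetilde S$ whose stabilizers have axes at distance at most $d$ in $\H^3$.
\end{lem}

\begin{proof}
We first pleat $S$ in the usual way \cite[Sections 3.9 and 8.8]{notes}. Choose a
finite area hyperbolic metric on $S$ with geodesic boundary, and divide the interior
of $S$ into four ideal triangles whose corners run out the cusps or spiral onto
$\partial S$. Each vertex of a lifted triangle is the unique or the attracting fixed
point of a peripheral element of $\pi_1(S)$. Send it to the corresponding fixed point
of that element in $\partial\H^3$. Distinct vertices have distinct images: two
elements sharing a fixed point in $\partial\H^3$ commute, by discreteness, and so are
powers of one element of the free group $\pi_1(S)$. There is thus an equivariant map
$f\co\mathrm{int}\,\widetilde S\to\H^3$ taking each triangle homeomorphically to the
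ideal triangle spanned by the images of its vertices. Replace the metric on
$\mathrm{int}\,S$ by the one pulled back by $f$. It is hyperbolic of area $4\pi$, and
$f$ is $1$--Lipschitz.

A peripheral element moves the horospheres about its fixed point a distance $0$ if it
comes from a puncture, and $\ell$ if it comes from $\partial S$. So the punctures are
cusps of the new metric, and completion restores each component of $\partial S$ as a
geodesic of length $\ell$. Extend $f$ continuously to $\widetilde S$. If $x$ lies on
a component of $\partial\widetilde S$ with stabilizer $\langle g\rangle$, then $g$
moves $f(x)$ a distance at most $\ell$, and so $f(x)$ lies on the axis of $g$.

Now let $\delta$ be the least distance between distinct components of
$\partial\widetilde S$, which is attained since $\partial S$ is compact. Then
$\partial S$ has an embedded open collar of width $\delta/2$, whose area is
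$2\ell\sinh(\delta/2)$. This is at most $4\pi$, and so $\delta\leq d$. Apply $f$ to a
segment realizing $\delta$.
\end{proof}

\section{Knots}

Fix $C$, an integer $n\geq1$, and a knot $k$ in the interior of $M$. Write a regular
neighborhood of $C$ missing $k$ as $C\times\Delta$, where $\Delta$ is a half disk of
radius $n+1$ and $C\times\Delta$ meets $\partial M$ in the product of $C$ with the
diameter of $\Delta$. For $1\leq i\leq n$, let $A_i$ be the product of $C$ with the
concentric semicircle of radius $i$. The $A_i$ are disjoint properly embedded annuli
whose boundary curves are parallel to $C$ in $\partial M$. They cut $M$ into solid
tori $M_0,\ldots,M_{n-1}$ and a copy $M_n$ of $M$.

Push a finger of $k$ through all of the annuli, so that $k$ meets each $A_i$
transversely in exactly two points. By Theorem \ref{tangle}, we may homotope each
$k\cap M_j$ in $M_j$, keeping its endpoints fixed, until its exterior is excellent.
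The results fit together to form a knot $K$ homotopic to $k$.

Let $N$ be the exterior of $K$, and put $F_i=A_i\cap N$, $F=F_1\cup\dots\cup F_n$, and
$Y_j=M_j\cap N$. Each $F_i$ is a sphere with four holes, and $F$ cuts $N$ into the
excellent manifolds $Y_j$.

\begin{lem}\label{knot}
The manifold $N$ is excellent. Each $F_i$, and each component of each $\partial Y_j$,
is $\pi_1$--injective in $N$.
\end{lem}

\begin{proof}
The curves of $\partial F$ cut $\partial Y_j$ into copies of the $F_i$, annuli, and
copies of the components of $\partial M$ cut along $C$. Since $C$ is essential, none
of these is a disk, and so each is $\pi_1$--injective in $\partial Y_j$. By the Loop
Theorem, the components of $\partial Y_j$ are $\pi_1$--injective in $Y_j$. As
$\chi(F_i)=-2$, Theorem \ref{glue} shows that $N$ is excellent. Moreover, van
Kampen's theorem presents $\pi_1(N)$ as an amalgam of the $\pi_1(Y_j)$ over the
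subgroups $\pi_1(F_i)$, so that each $Y_j$ is $\pi_1$--injective in $N$.
\end{proof}

Let $\widetilde N$ be the universal cover of $N$ and let $\widetilde F$ be the full
preimage of $F$. Call the components of $\widetilde F$ \textit{sheets}.

\begin{lem}\label{forest}
Distinct boundary components of a sheet lie in distinct components of
$\partial\widetilde N$. Given two distinct components of $\partial\widetilde N$, at
most one sheet meets both.
\end{lem}

\begin{proof}
Form a graph $T$ with a vertex for each sheet, a vertex for each component of
$\partial\widetilde N$, and an edge for each component of $\partial\widetilde F$,
joining the sheet and the component of $\partial\widetilde N$ that contain it. The
lemma says that $T$ has no cycles of length two or four. We show that it has no
cycles at all.

Let $U\subset\widetilde N$ be the preimage of a regular neighborhood of
$\partial N\cup F$, and let $V$ be the closure of its complement. The surface
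$U\cap V$ is the preimage of parallel copies of the $\partial Y_j$, and so its
components are simply connected by Lemma \ref{knot}. The Mayer--Vietoris sequence
\[
0=H_1(U\cap V)\longrightarrow H_1(U)\oplus H_1(V)\longrightarrow H_1(\widetilde N)=0
\]
gives $H_1(\partial\widetilde N\cup\widetilde F)\cong H_1(U)=0$. In the
Mayer--Vietoris sequence
\[
0=H_1(\partial\widetilde N\cup\widetilde F)\longrightarrow H_0(\partial\widetilde F)
\longrightarrow H_0(\partial\widetilde N)\oplus H_0(\widetilde F),
\]
the last map is the cellular boundary map of $T$. It is injective, and so
$H_1(T)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Given a knot $k$ and an integer $n\geq1$, construct $K$ as above. Let $X\cong M-K$ be
$N$ with its boundary torus removed. By Lemma \ref{knot} and Theorem \ref{uniform},
$X$ has a complete finite volume hyperbolic metric with totally geodesic boundary
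$\partial M$. The boundary planes of $\widetilde X\subset\widetilde N$ are the
components of $\partial\widetilde N$ that lie over $\partial M$. Let $\ell$ be the
length of the geodesic in $\partial M$ homotopic to $C$, and define $d$ by
$\ell\sinh(d/2)=2\pi$.

For each $i$, choose a sheet $E_i$ over $F_i$. By Lemma \ref{knot},
$E_i\cap\widetilde X$ is the universal cover of the twice punctured annulus
$F_i\cap X$, whose fundamental group is thereby identified with the stabilizer of
$E_i$ in the discrete group $\pi_1(X)$. The loops about the punctures are meridians
of $K$, and so are parabolic. The two boundary curves are homotopic to $C$, and so
have translation length $\ell$.

Lemma \ref{pleat} now provides two distinct boundary lines of $E_i$, lying over
$\partial M$, whose stabilizers have axes within $d$ of each other. Let $P_i$ and
$Q_i$ be the boundary planes containing these lines. They are distinct, by Lemma
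\ref{forest}. The stabilizer of each line preserves the plane containing that line,
and so has its axis in that plane. Therefore $\dist(P_i,Q_i)\leq d$.

Suppose that a deck transformation $g$ carries $(P_i,Q_i)$ to $(P_j,Q_j)$. Then the
sheets $gE_i$ and $E_j$ each meet both $P_j$ and $Q_j$. By Lemma \ref{forest} they
are equal, and so $i=j$. The $n$ pairs thus lie in different orbits, and Lemma
\ref{shadow} gives
\[
d\ \geq\ \tfrac12\log\left(1+2n/|\chi(\partial M)|\right).
\]
Since $\ell=2\pi/\sinh(d/2)$, this is inequality \eqref{bound}, and
$\ell<\varepsilon$ once $n$ is large.
\end{proof}

\section{Several curves at once}

The construction takes place near $C$, and so it may be carried out along several
curves together. This gives an effective form of the version of Theorem \ref{main}
for multicurves, which is contained in \cite[Lemma 4.1]{kp}.

\begin{thm}
Let $C_1,\ldots,C_m$ be disjoint essential simple closed curves in $\partial M$ and
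let $n\geq1$. Any knot in $M$ is homotopic to one whose complement has a complete
finite volume hyperbolic metric with totally geodesic boundary in which the geodesic
length $\ell$ of every $C_r$ satisfies \eqref{bound}.
\end{thm}

\begin{proof}
Place $n$ nested annuli in each of $m$ disjoint regular neighborhoods of the curves,
and push one finger of the knot through each family. The annuli again cut $M$ into
solid tori and a copy of $M$, and we apply Theorem \ref{tangle} in every piece. No
component of $\partial M$ cut along the $C_r$ is a disk, and so the proofs of Lemmas
\ref{knot} and \ref{forest} apply to the union of all $mn$ surfaces. For each $r$,
the argument of the previous section, applied to the $n$ surfaces about $C_r$, gives
\eqref{bound}.
\end{proof}

\end{document}
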